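\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand\EE{\mathbb{E}}
\newcommand\HH{\mathbb{H}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\sO{\mathscr{O}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal growth conditions for the Heston operator]{Optimal growth conditions for the stochastic representation of solutions to boundary value and obstacle problems for the Heston operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

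\begin{abstract}
Feehan and Pop proved Feynman--Kac formulae for the elliptic Heston operator on unbounded domains, for solutions majorized by $1+e^{M_1y}+e^{M_2x}$ with $M_1$ and $M_2$ small. We give a necessary and sufficient condition on an arbitrary continuous majorant $W\geq1$ for uniqueness and stochastic representation to hold on all domains. It is met by every $W$ for which the formula converges with source $W$. For finite sums of exponentials we find the exact set of admissible exponents, including all endpoints. The results cover boundary value and obstacle problems and all values of the Feller parameter. Along the degenerate boundary, weighted $C^{1,1}$ regularity is replaced by a sharp flux condition. For the parabolic problems, $e^{\Phi(|z|)}$, with $\Phi$ non-decreasing, is an admissible majorant if and only if $\int^\infty ds/\Phi(s)=\infty$.
\end{abstract}

\maketitle
\tableofcontents

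\section{Introduction}

On an unbounded domain, a Feynman--Kac formula can only represent those solutions which are not too large at infinity. The customary way to make this precise is to compare solutions with a convenient supermartingale. That gives a sufficient condition and leaves open where the true threshold lies. In this article we locate the threshold for the generator with killing, $-A$, of the Heston process \cite{Heston}:
\begin{equation}\label{eq:A}
-Av:=\frac y2\left(v_{xx}+2\rho\sigma v_{xy}+\sigma^2v_{yy}\right)+\left(r-q-\frac y2\right)v_x+\kappa(\vartheta-y)v_y-rv .
\end{equation}
This operator acts on the half-plane $\HH:=\RR\times(0,\infty)$, degenerates along $\partial\HH$, and has unbounded coefficients.

We consider the \emph{elliptic boundary value problem}
\begin{equation}\label{eq:BVP}
Au=f\ \text{ on }U,\qquad u=g\ \text{ on }\partial_*U,
\end{equation}
the \emph{elliptic obstacle problem}
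\begin{equation}\label{eq:OP}
\min\{Au-f,u-\psi\}=0\ \text{ on }U,\qquad u=g\ \text{ on }\partial_*U,
\end{equation}
and their parabolic counterparts. Here $U$ is a domain in the half-plane and $\partial_*U$ is the part of its boundary which carries Dirichlet data. For $r>0$ and $q\geq0$, Feehan and Pop \cite[Theorems 1.3 and 1.5]{FP} represented the solutions to \eqref{eq:BVP} when $u$, $f$ and $g$ are bounded by a multiple of
\begin{equation}\label{eq:FP}
1+e^{M_1y}+e^{M_2x},\qquad 0\leq M_1<\min\left\{\frac r{\kappa\vartheta},\frac{2\kappa}{\sigma^2}\right\},\quad 0\leq M_2<1 .
\end{equation}
We determine all continuous functions $W\geq1$ which can take the place of \eqref{eq:FP} as a bound for $u$.

\subsection{Applications}
Problem \eqref{eq:OP} describes a perpetual American-style option on an asset with price $e^x$ and variance $y$. Condition \eqref{eq:FP} excludes the call payoff and all powers of the price with exponent negative or at least one. Our results decide which powers are allowed. For example, take $\kappa=2$, $\vartheta=0.04$, $\sigma=0.3$, $\rho=-0.7$, $r=0.03$ and $q=0.02$. Then \eqref{eq:FP} requires $M_1<0.375$ and $M_2<1$, while the exact range is $M_1<400/9$ and $M_2\leq p^*\approx1.5$. For finite maturities, uniqueness needs no restriction on $M_1$ or $M_2$.

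\subsection{Summary of main results}

\begin{assump}[Coefficients]
The coefficients in \eqref{eq:A} are real constants with $\sigma\neq0$, $|\rho|<1$, $\kappa>0$ and $\vartheta>0$. In the elliptic problems, $r>0$. No sign is imposed on $q$.
\end{assump}

Put $b:=r-q$, $\beta:=2\kappa\vartheta/\sigma^2$ and $\mu:=2\kappa/\sigma^2$. Let $Z=(X,Y)$ be the Heston process on $\bar\HH$,
\[
dX=(b-Y/2)\,ds+\sqrt Y\,d\mathsf B_1,\qquad dY=\kappa(\vartheta-Y)\,ds+\sigma\sqrt Y\,d\mathsf B_2,
\]
where the Brownian motions $\mathsf B_1,\mathsf B_2$ have correlation $\rho$. We treat the three types of problem studied in \cite{FP} together. Each has its own state space $E$.
\begin{itemize}
\item[(N)] $\beta\geq1$ and $E=\HH$. Nothing is prescribed on $\partial\HH$.
\item[(D)] $\beta<1$ and $E=\HH$. Dirichlet data are also prescribed on $\partial\HH$.
\item[(R)] $\beta<1$ and $E=\bar\HH$. The process is reflected at $U\cap\partial\HH$, where no data are prescribed.
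\end{itemize}
Every statement below holds for each of the three types.

A \emph{domain} is a non-empty, connected, relatively open set $U\subseteq E$. We write $\sO:=U\cap\HH$, $\partial U:=\bar U\setminus U$ and $\partial_*U:=\partial U\setminus\Sigma$. Here $\Sigma=\partial\HH$ in type (N), while in types (D) and (R) it is any fixed countable subset of $\partial\HH$, possibly empty. The exit times of $Z$ from $U$ and from $E$ are denoted by $\tau$ and $\zeta$. Thus $\zeta=\infty$ except in type (D).

\begin{defn}[Solutions]\label{defn:sol}
Let $V\subseteq E$ be relatively open and $u\in C(V)$. We write $Au\geq f$ on $V$ if this holds in the sense of distributions on $V\cap\HH$ and
\begin{equation}\label{eq:flux}
\liminf_{y\downarrow0}\,y^{\beta-1}\int\big(u(x,y)-u(x,0)\big)\varphi(x)\,dx\leq0
\end{equation}
for every non-negative $\varphi\in C^\infty_c(V\cap\partial\HH)$. (This condition is vacuous in types (N) and (D).) We write $Au=f$ if also $A(-u)\geq-f$.

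Throughout, $f\in C(\sO)$, $\psi\in C(U)$, $g$ is Borel, and $f,g$ are bounded on bounded sets. A \emph{solution} is a function $u\in C(U)$, bounded on bounded sets, which has limit $g$ at each point of $\partial_*U$ and satisfies the equation. For \eqref{eq:OP} this means that $u\geq\psi$ and $Au\geq f$ on $U$, and $Au=f$ on $\{u>\psi\}$.
\end{defn}

For a stopping time $\theta$ with values in $[0,\infty]$, set
\begin{equation}\label{eq:P}
P(\theta):=\int_0^{\theta\wedge\tau}e^{-rs}f(Z_s)\,ds+e^{-r\tau}g(Z_\tau)\one_{\{\tau\leq\theta,\,\tau<\infty\}}+e^{-r\theta}\psi(Z_\theta)\one_{\{\theta<\tau\}} .
\end{equation}
The data are \emph{integrable at $z$} if
\begin{equation}\label{eq:int}
\EE^z\left[\int_0^\tau e^{-rs}|f(Z_s)|\,ds+e^{-r\tau}|g(Z_\tau)|\one_{\{\tau<\infty\}}\right]<\infty .
\end{equation}
This says only that the Feynman--Kac formula, $u^*(z):=\EE^z[P(\infty)]$, converges absolutely.

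\subsubsection{Uniqueness and existence for the elliptic boundary value problem}
Call a stopping time $\eta$ \emph{confined} if it is almost surely finite and $\sup_{s\leq\eta}|Z_s|$ is bounded by a constant.

\begin{defn}[Admissible weights]
A \emph{weight} is a continuous function $W:\bar\HH\to[1,\infty)$. It is \emph{admissible} if
\begin{equation}\label{eq:adm}
W_*(z):=\inf_{\eta\ \mathrm{confined}}\EE^z\big[e^{-r\eta}W(Z_\eta);\ \eta<\zeta\big]=0,\qquad\forall z\in\HH .
\end{equation}
\end{defn}

\begin{thm}[Optimal growth condition for the elliptic boundary value problem]\label{thm:main}
For any weight $W$, the following are equivalent.
\begin{itemize}
\item[(a)] $W$ is admissible.
\item[(b)] On every domain, every solution to \eqref{eq:BVP} with $|u|\leq CW$ satisfies $u(z)=u^*(z)$ at each $z\in\sO$ where the data are integrable.
\item[(c)] On every domain, the only solution to \eqref{eq:BVP} with $f=0$, $g=0$ and $|u|\leq CW$ is $u=0$.
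\end{itemize}
\end{thm}

The main part of the theorem is the necessity of (a). From an arbitrary inadmissible weight we construct a domain and a positive solution $u\leq5W$ with zero data. The next two theorems make admissibility concrete.

\begin{thm}[Representation without a pointwise growth condition]\label{thm:L1}
For a Borel function $F\geq0$ on $E$ and $z\in\HH$, consider the condition
\begin{equation}\label{eq:test}
\liminf_{R\to\infty}\frac1R\,\EE^z\int_0^\zeta e^{-rs}(1+Y_s)F(Z_s)\one_{\{R\leq|Z_s|\leq2R\}}\,ds=0 .
\end{equation}
It holds in particular when $\EE^z\int_0^\zeta e^{-rs}F(Z_s)\,ds<\infty$.
\begin{enumerate}
\item A weight which satisfies \eqref{eq:test} for all $z\in\HH$ is admissible.
\item If $u$ solves \eqref{eq:BVP}, the data are integrable at $z\in\sO$, and $F=|u|\one_U$ satisfies \eqref{eq:test}, then $u(z)=u^*(z)$.
\end{enumerate}
\end{thm}

If $u$ and $f$ are to share one majorant $W$, as they do in \cite{FP}, then the formula must at least converge for $f=W$ and $U=E$. By Theorem \ref{thm:L1}, that requirement alone makes $W$ admissible.

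Let $\alpha:=1-\beta$ in type (D) and $\alpha:=0$ otherwise. For $p\in\RR$, put
\begin{equation}\label{eq:roots}
\begin{gathered}
\Delta(p):=(\kappa-\rho\sigma p)^2-\sigma^2p(p-1),\qquad w_\pm(p):=\frac{\kappa-\rho\sigma p\pm\sqrt{\Delta(p)}}{\sigma^2},\\
\lambda(p):=r-bp-\kappa\vartheta w_-(p)+\alpha\sqrt{\Delta(p)} .
\end{gathered}
\end{equation}
The set $\{\Delta\geq0\}$ is a compact interval containing $[0,1]$, and $\lambda$ is concave on it.

\begin{thm}[Exact range of exponents]\label{thm:exp}
The weight $W=1+\sum_{i=1}^ne^{p_ix+w_iy}$ is admissible if and only if each pair $(p,w)=(p_i,w_i)$ satisfies $\Delta(p)\geq0$ and one of the following:
\begin{itemize}
\item[(i)] $\lambda(p)>0$, and either $w<w_+(p)$, or $w=w_+(p)$ and $bp+\kappa\vartheta w<r$;
\item[(ii)] $\lambda(p)=0$, and either $w<w_-(p)$, or $w=w_-(p)$ and $\alpha>0$.
\end{itemize}
For any other exponents, uniqueness already fails on $E$ or on a strip $E\cap\{y<y_0\}$.
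\end{thm}

\begin{cor}[Sharp form of \eqref{eq:FP}]\label{cor:FP}
Let $q,M_1,M_2\geq0$ and $p^*:=\max\{p:\Delta(p)\geq0,\ \lambda(p)\geq0\}$. Then $1+e^{M_1y}+e^{M_2x}$ is admissible if and only if both of the following hold.
\begin{enumerate}
\item Either $M_1<\mu$, or $M_1=\mu$ and $r>\kappa\beta$.
\item If $\kappa>\rho\sigma$ and $q+\alpha>0$, then $M_2\leq p^*$; in this case $p^*>1$. If $\kappa\leq\rho\sigma$ and $q>0$, or if $\kappa=\rho\sigma$ and $\alpha>0$, then $M_2\leq1$. In the remaining cases, $M_2<1$.
\end{enumerate}
\end{cor}

Throughout the range (i), the data are automatically integrable and the formula produces a solution.

\begin{thm}[Existence for the elliptic boundary value problem]\label{thm:exist}
Let $W$ be as in Theorem \ref{thm:exp}, with every pair satisfying \textup{(i)}. There is an admissible weight $\widetilde W\geq W$ with the following property. On any domain, data with $|f|,|g|\leq CW$ are integrable at every point, $|u^*|\leq C'\widetilde W$, and $Au^*=f$ on $U$.

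Suppose also that $g$ is continuous, that $U$ has an exterior cone at each point of $\partial U\cap\HH$ and, in type \textup{(R)}, that $\partial U\cap\partial\HH\subseteq\Sigma$. Then $u^*$ is the unique solution to \eqref{eq:BVP} bounded by a multiple of $\widetilde W$.
\end{thm}

\begin{rmk}[Comparison with \cite{FP}]
The exponents in \eqref{eq:FP} satisfy (i). Hence types (N) and (D) contain the two parts of \cite[Theorem 1.3]{FP}. Type (R) contains \cite[Theorem 1.5]{FP} whenever the closure of $\partial\sO\cap\HH$ meets $\partial\HH$ in a countable set, which we take as $\Sigma$. That theorem requires $Du$ and $yD^2u$ to be locally bounded up to $\partial\HH$. For \eqref{eq:flux} it is enough that $u(x,y)-u(x,0)=o(y^{1-\beta})$ locally uniformly.

The flux condition is sharp. It is satisfied by $u^*$, by Theorem \ref{thm:exist}, and $o$ cannot be replaced by $O$. Indeed, $Au=0$ has solutions depending only on $y$ which behave like $1$ and like $y^{1-\beta}$ at zero, and a non-trivial combination of them vanishes at $y=1$.
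\end{rmk}

\subsubsection{Uniqueness for the elliptic obstacle problem}

\begin{thm}[Optimal growth condition for the elliptic obstacle problem]\label{thm:OP}
A weight $W$ is admissible if and only if, for all domains and all data, \eqref{eq:OP} has at most one solution with $|u|\leq CW$. In that case such a solution satisfies
\begin{equation}\label{eq:value}
u(z)=\sup\big\{\EE^z[P(\theta)]:\ \theta\text{ a stopping time with }\EE^z|P(\theta)|<\infty\big\}
\end{equation}
at each $z\in\sO$ where \eqref{eq:int} holds.
\end{thm}

No growth condition is placed on $\psi$ or on $Au$. If $W$ is as in Theorem \ref{thm:exist} and $|f|,|g|,|\psi|\leq CW$, the proof of that theorem shows that every stopping time takes part in \eqref{eq:value}.

\subsubsection{Uniqueness for the parabolic problems}
Let $0<T<\infty$ and $Q:=(0,T)\times U$. We consider
\begin{equation}\label{eq:par}
-u_t+Au=f\quad\text{or}\quad\min\{-u_t+Au-f,\,u-\psi\}=0\qquad\text{on }Q,
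\end{equation}
with $u=g$ on $(0,T)\times\partial_*U$ and on $\{T\}\times(\bar U\cap\HH)$. Solutions are understood as in Definition \ref{defn:sol}, with test functions $\varphi(t,x)$ in \eqref{eq:flux}. For the process started from $z$ at time $t$, we read \eqref{eq:P}, \eqref{eq:int} and \eqref{eq:value} with time-dependent data, with integration and discounting from $t$, and with $\tau\wedge T$ in place of $\tau$.

\begin{thm}[Optimal growth condition for the parabolic problems]\label{thm:par}
Let $r,q\in\RR$ and let $\Phi:[0,\infty)\to[1,\infty)$ be non-decreasing.
\begin{enumerate}
\item If $\int_1^\infty ds/\Phi(s)=\infty$, then on any domain each problem in \eqref{eq:par} has at most one solution with $|u(t,z)|\leq Ce^{\Phi(|z|)}$. At each point of $(0,T)\times\sO$ where the data are integrable, it equals $\EE^{t,z}[P(T)]$ for the first problem and is given by \eqref{eq:value} for the second.
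\item If $\int_1^\infty ds/\Phi(s)<\infty$, the first problem with $U=E$, $f=0$ and $g=0$ has a non-zero solution with $|u(t,z)|\leq Ce^{\Phi(|z|)}$.
\end{enumerate}
\end{thm}

Thus every exponential rate is allowed, and so is $\exp(C|z|\log(2+|z|))$. The parabolic theorems of \cite{FP} assume $M_1<\mu$ and $M_2\leq1$.

\subsection{Survey of previous results}

\subsubsection{Elliptic problems}
The closest work is \cite{FP}. Feehan, Gong and Song \cite{FGS} extend it to a larger class of degenerate diffusions, for solutions of linear growth in the state variable. Feehan \cite{F1} proves maximum principles for unbounded functions controlled by an auxiliary function, with exponential-affine examples for the Heston operator. Existence for the partial Dirichlet problem is studied in weighted Sobolev spaces in \cite{DF} and by Perron's method in \cite{F2}. The growth conditions in these articles are sufficient ones. We know of no earlier necessary and sufficient condition for \eqref{eq:BVP} or \eqref{eq:OP}. The roots $w_\pm$ are familiar from the study of moment explosions \cite{AP,KR}.

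\subsubsection{Parabolic problems}
Bayraktar, Kardaras and Xing \cite{BKX} show that uniqueness among non-negative solutions of at most linear growth is equivalent to the martingale property of the asset price; see also \cite{BX}. There the growth class is fixed and the model varies. Maximum principles appear in \cite{F3} and, under the Feller condition, in \cite{AT}. For a special case of the Heston equation obeying the Feller condition, Boyko \cite{Boyko} obtains uniqueness under the bound $\exp(\log|z|\cdot h(\log|z|))$, where $\int^\infty ds/h=\infty$, and also discusses singularities at $y=0$.

\subsubsection{Origin of the methods}
The quantity $W_*$ is modelled on Edwards' duality between subharmonic minorants and Jensen measures; see \cite{CR}. Our proof of necessity combines Poincar\'e's sweeping method with atomization of a Riesz measure, a standard device in complex analysis \cite{Yul}. Theorem \ref{thm:L1} is akin to the $L^1$ uniqueness theorems of Li \cite{Li}. The flux condition goes back to Feller \cite{Feller}, and the shift $y\mapsto y+\eps$ in Lemma \ref{lem:ito} comes from \cite{FP}. Theorem \ref{thm:par} is an analogue of T\"acklind's theorem \cite{Tack}. Its proof adapts Grigor'yan's choice of time steps \cite{Grig} and Tikhonov's series \cite{Tikh}.

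\subsection{Further questions}
Admissibility concerns all domains at once, and a particular narrow domain may tolerate faster growth. In the parabolic case we characterize only monotone radial majorants. We do not treat majorants which blow up at $\partial\HH$, or existence for the obstacle and parabolic problems.

\subsection{Outline of the article}
In \S\ref{sec:process} we relate Definition \ref{defn:sol} to martingales of the Heston process. The elliptic boundary value problem is treated in \S\ref{sec:BVP}, the elliptic obstacle problem in \S\ref{sec:OP}, and the parabolic problems in \S\ref{sec:par}. Appendix \ref{sec:app} states the classical facts (A1)--(A3) on non-degenerate operators which we use.

\subsection{Notation and conventions}
We realize $Z$ on the canonical path space, with laws $\QQ^z$. The exit time from a set $V$ is $\tau_V$, and $B(z,R)$ is an open disc. Constants $C$ and $c$ may change from line to line. Theorem numbers in \cite{FP} refer to the arXiv version dated January 20, 2013.

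\section{Properties of the Heston process}\label{sec:process}

We use the following standard properties of $Y$; see \cite{Feller} and \cite[\S2]{FP}. For each $s>0$ we have $Y_s>0$ almost surely, so $Z$ spends zero time on $\partial\HH$. The paths of $Y$ are unbounded, so exit times from bounded sets are finite. If $\beta\geq1$, then $Y$ does not reach zero. If $\beta<1$, its hitting time of zero tends to $0$ in probability as $Y_0\downarrow0$.

\begin{lem}[Behavior near the degenerate boundary]\label{lem:basic}
\leavevmode
\begin{enumerate}
\item There is $c\in(0,1)$ such that, for $0<\eps<1$, the process started at $(x_0,0)$ stays in $S_\eps(x_0):=(x_0-\eps,x_0+\eps)\times[0,\eps)$ up to time $c\eps$ with probability at least $1/2$.
\item A given point of $\partial\HH$ is almost surely not visited at any positive time.
\item For $s>0$, the law of $Z_s$ is continuous in total variation as a function of $Z_0\in\bar\HH$.
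\end{enumerate}
\end{lem}

\begin{proof}
(1) In $S_\eps(x_0)$ the drift is bounded and the covariance is $O(\eps)$. The stopped process therefore has mean square displacement at most $C(c^2+c)\eps^2$ at time $c\eps$. Apply Chebyshev's inequality.

(2) Fix the starting point, and let $\pi(x_0)$ be the probability of visiting $(x_0,0)$ by time $t$. By (1) and the strong Markov property,
\[
\tfrac12c\eps\,\pi(x_0)\leq\EE\int_0^{t+1}\one_{S_\eps(x_0)}(Z_s)\,ds .
\]
Integrating in $x_0$ gives $c\int\pi\leq4\,\EE\int_0^{t+1}\one_{\{Y_s<\eps\}}ds$, which tends to $0$ with $\eps$. By translation invariance in $x$, for fixed $x_0$ and $y$ the $\QQ^{(x,y)}$-probability of ever visiting $(x_0,0)$ vanishes for almost every $x$. Given the path of $Y$, the variable $X_s$ is Gaussian with variance $(1-\rho^2)\int_0^sY>0$. The Markov property now excludes visits after any time $s>0$.

(3) Let $z'=(x',y')$ with $y'\geq0$. The drift and covariance are affine in $y$, so the process started at $z+z'$ has the law of $Z+Z'$. Here $Z$ starts at $z$, and $Z'$ is an independent Heston process with $b=\vartheta=0$, started at $z'$ (compare \cite{DFS}). As $z'\to0$, we have $X'_s\to0$ in probability and $\QQ(Y'_s=0)=e^{-c(s)y'}\to1$.

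By the conditional Gaussian property, horizontal translation acts continuously in total variation on the law of $Z_s$ for $z=0$. The law for any other $z$ is a convolution of this one with a probability measure, so it has the same modulus of continuity. Hence the laws for $z$ and $z+z'$ are close, uniformly in $z$.
\end{proof}

\begin{lem}[It\^o's inequality for continuous supersolutions]\label{lem:ito}
Let $r\in\RR$ and let $V\subseteq\RR\times E$ be relatively open. Let $u\in C(V)$, and let $f$ be continuous on $V\cap\{y>0\}$ and bounded near each point of $V$. If $-u_t+Au\geq f$ on $V$, then
\[
e^{-rs}u(s,Z_s)+\int_t^se^{-rs'}f(s',Z_{s'})\,ds',\qquad s\geq t,
\]
is a supermartingale when stopped at any stopping time up to which $(s,Z_s)$ stays in a fixed compact subset of $V$.
\end{lem}

\begin{proof}
By a finite covering and the strong Markov property, it suffices to work up to the exit time from a small box. We may assume that a larger box has closure in $V$, and that the boxes either stand on $\{y=0\}$ or are at positive distance from it. Convolution in $(t,x)$ with a non-negative mollifier preserves the hypotheses, and can be removed afterwards by bounded convergence. So we assume that all $(t,x)$-derivatives of $u$ are continuous and bounded. For each fixed $(t,x)$, the differential inequality then holds in the sense of distributions in $y$, and \eqref{eq:flux} holds pointwise.

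We first show that $u_y\leq C$. Put $v:=2(\rho\sigma u_x-\kappa u)/\sigma^2$, a bounded function. The differential inequality gives $yu_{yy}+\beta u_y+yv_y\leq C$, and hence
\begin{equation}\label{eq:ode}
\big(y^\beta(u_y+v)\big)_y\leq\beta C_1y^{\beta-1},
\end{equation}
with $C_1$ independent of $(t,x)$. Thus $\Lambda:=y^\beta(u_y+v-C_1)$ is a non-increasing function of $y$.

Suppose the box stands on $\{y=0\}$. If $\Lambda(0+)>0$, then $u_y\geq cy^{-\beta}$ near zero, contradicting \eqref{eq:flux}. So $\Lambda\leq0$. If instead the box is away from $\{y=0\}$, then for a fixed small $d>0$,
\[
\Lambda(y)\int_{y-d}^ys^{-\beta}\,ds\leq\int_{y-d}^y(u_y+v-C_1)\,ds\leq C .
\]
In both cases $u_y\leq C$.

Write $\partial_t-A=yL_1+L_0$, where $L_0:=\partial_t+b\partial_x+\kappa\vartheta\partial_y-r$ and $L_1$ has constant coefficients. We have shown that $L_0u\leq C$. Let a superscript $\eps$ denote evaluation at $(t,x,y+\eps)$. Then, as distributions on $\{y>0\}$,
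\[
(\partial_t-A)u^\eps=\frac y{y+\eps}\big((\partial_t-A)u\big)^\eps+\frac\eps{y+\eps}(L_0u)^\eps\leq-\frac y{y+\eps}f^\eps+\frac{C\eps}{y+\eps}.
\]
Average over $\eps\in(\delta,2\delta)$ against a smooth, compactly supported probability density. We obtain functions $u_\delta$, smooth on the closed box, with $(\partial_t-A)u_\delta\leq-f_\delta$ for $y>0$. As $\delta\downarrow0$, we have $u_\delta\to u$ uniformly, and $f_\delta\to f$ boundedly and pointwise on $\{y>0\}$. Apply It\^o's formula to $u_\delta$ and pass to the limit, recalling that $Z$ spends zero time on $\partial\HH$.
\end{proof}

Given a solution $u$ and a starting point $z\in\sO$, set $u:=g$ on $\partial_*U$ and
\[
M(s):=e^{-r(s\wedge\tau)}u(Z_{s\wedge\tau})+\int_0^{s\wedge\tau}e^{-rs'}f(Z_{s'})\,ds' .
\]
For the obstacle problem, let $\theta^*\leq\tau$ be the exit time from $\{z\in U:u(z)>\psi(z)\}$.

\begin{lem}[Solutions stopped at confined times]\label{lem:stop}
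Let $\eta$ be confined. For \eqref{eq:BVP}, the process $M(\cdot\wedge\eta)$ is a bounded martingale. For \eqref{eq:OP} it is a bounded supermartingale, and $M(\cdot\wedge\eta\wedge\theta^*)$ is a martingale. The same holds for \eqref{eq:par}, with $\tau\wedge T$ in place of $\tau$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(2), and because $\partial\HH$ is not reached in type (N), we have $Z_\tau\in\partial_*U$ almost surely on $\{\tau<\infty\}$. In the parabolic case we also have $Y_T>0$ almost surely. So $M$ has continuous paths, and it is bounded up to time $\eta$. Exhaust $U$, or $\{u>\psi\}$, by compact sets, and use Lemma \ref{lem:ito} and bounded convergence.
\end{proof}

We shall also need a converse to Lemma \ref{lem:ito} in the elliptic case.

\begin{lem}[Expectations are solutions]\label{lem:conv}
Let $V\subseteq E$ be relatively open, and define $u^*$ with $V$ in place of $U$. Suppose that $f$, $g$ and the expectation in \eqref{eq:int} are bounded on bounded sets. Then $u^*\in C(V)$ and $Au^*=f$ on $V$.

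Let $z_1$ be a point of $\partial V\cap\HH$ with an exterior cone or, in type \textup{(D)}, a point of $\partial V\cap\partial\HH$. If $g\leq a$ near $z_1$, then $\limsup_{z\to z_1}u^*(z)\leq a$. The same holds for lower bounds.
\end{lem}

\begin{proof}
Write $u=u^*$. By the strong Markov property,
\begin{equation}\label{eq:mean}
u(z)=\EE^z\left[e^{-r\eta}u(Z_\eta)+\int_0^\eta e^{-rs}f(Z_s)\,ds\right]
\end{equation}
for confined $\eta\leq\tau_V$, where $u:=g$ on the boundary. As $z\to z_1$ we have $\tau_V\to0$ in probability, by (A1) or by the behavior of $Y$ near zero. Taking $\eta=\tau_V\wedge\tau_{B(z_1,1)}$ gives the boundary assertion.

Next let $B$ be a relative neighborhood of a point of $V$, with compact closure in $V$, and take $\eta=s\wedge\tau_B$. This shows that $\EE^z[(u\one_B)(Z_s)]\to u(z)$ as $s\downarrow0$, locally uniformly on $B$. By Lemma \ref{lem:basic}(3), $u$ is continuous. On a disc $B\Subset V\cap\HH$, the solution with source $f$ and boundary values $u$ given by (A1) equals $u$, by Lemma \ref{lem:stop} and \eqref{eq:mean}. So $Au=f$ on $V\cap\HH$.

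It remains to check the flux condition in type (R). It is local, and convolution in $x$ with a test function preserves \eqref{eq:mean} locally. So we may assume that $u$ is smooth in $x$, and prove the condition pointwise. Applying \eqref{eq:ode} to $\pm u$ and integrating twice gives, locally uniformly,
\[
u(x,y)=u(x,0)+a(x)y^{1-\beta}+O(y),
\]
with $a$ continuous. Suppose $a(x_0)\neq0$. Use \eqref{eq:mean} at $z=(x_0,0)$ with $\eta=\eps\wedge\tau_{S_\eps(x_0)}$ and $\eps$ small. It gives $\EE^z[Y_\eta^{1-\beta}]=O(\eps)$. Since $Y_\eta\leq\eps$, we get $\EE^z[Y_\eta]=O(\eps^{1+\beta})$. But Lemma \ref{lem:basic}(1) gives $\EE^z[Y_\eta]\geq\kappa(\vartheta-\eps)\EE^z[\eta]\geq c\eps$, a contradiction. Hence $a=0$.
\end{proof}

\section{Elliptic boundary value problem}\label{sec:BVP}

\subsection{Sufficient conditions for the representation}

\begin{lem}[Passage to the limit]\label{lem:limit}
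Let $u$ solve \eqref{eq:BVP} or \eqref{eq:OP}, with data integrable at $z\in\sO$. Suppose that confined times $\eta_n$ satisfy
\begin{equation}\label{eq:trans}
\EE^z\big[e^{-r\eta_n}(1+|u(Z_{\eta_n})|);\ \eta_n<\tau\big]\to0 .
\end{equation}
Then, along a subsequence, $M(\eta_n)\to P(\infty)$ in $L^1$. For \eqref{eq:BVP} it follows that $u(z)=u^*(z)$.
\end{lem}

\begin{proof}
Along a subsequence, $e^{-r\eta_n}\one_{\{\eta_n<\tau\}}\to0$ almost surely. Thus $\eta_n\geq\tau$ eventually on $\{\tau<\infty\}$, and $\eta_n\to\infty$ on $\{\tau=\infty\}$. Now $|M(\eta_n)-P(\infty)|$ is at most
\[
\one_{\{\eta_n<\tau\}}\left(e^{-r\eta_n}|u(Z_{\eta_n})|+\int_{\eta_n}^\tau e^{-rs}|f(Z_s)|\,ds+e^{-r\tau}|g(Z_\tau)|\one_{\{\tau<\infty\}}\right).
\]
This tends to zero in $L^1$ by \eqref{eq:trans}, \eqref{eq:int} and dominated convergence. For \eqref{eq:BVP}, Lemma \ref{lem:stop} gives $\EE^z[M(\eta_n)]=u(z)$.
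\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
On the annulus in \eqref{eq:test} we have $(1+y)/R\leq3$ for $R\geq1$. So a finite potential implies \eqref{eq:test}. Assuming \eqref{eq:test}, we construct confined times $\eta_n\to\infty$ with $\EE^z[e^{-r\eta_n}F(Z_{\eta_n});\eta_n<\zeta]\to0$. This proves (1), and (2) follows from Lemma \ref{lem:limit}.

For $z'=(x',y')\in\HH$, let $\ell=\ell(z'):=\min\{y',1\}/4$. Rescale $B(z',2\ell)$ to the disc of radius $2$. The operator $(\ell^2/y')A$ then becomes uniformly elliptic, with ellipticity constant and $C^1$ bounds for the coefficients independent of $z'$. Let $\xi_a$ be the exit time from $B(z',a\ell)$. By (A3), for $\frac12\leq a\leq1$ the discounted exit distribution from the center has density at most $C/\ell$ with respect to arc length. Also by (A3), the Green density of $A$ in $B(z',2\ell)$, from the center, is at least $c/y'$ on $B(z',\ell)$. Therefore
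\begin{equation}\label{eq:local}
\int_{1/2}^1\EE^{z'}\big[e^{-r\xi_a}F(Z_{\xi_a})\big]\,da\leq\frac C{\ell^2}\int_{B(z',\ell)}F\leq\frac{Cy'}{\ell^2}\,\EE^{z'}\!\int_0^\zeta e^{-rs}(F\one_{B(z',\ell)})(Z_s)\,ds .
\end{equation}

For $\varrho>|z|$, define a confined time $\eta_{\varrho,a}$ as follows. Wait until $|Z|=\varrho$. If $\zeta$ has occurred, stop. Otherwise the current position $z'$ lies in $\HH$ almost surely, by Lemma \ref{lem:basic}(2), and we stop on leaving $B(z',a\ell(z'))$. On $B(z',\ell(z'))$, both $y$ and $\ell$ are within a factor $2$ of their values at $z'$. So \eqref{eq:local} and the strong Markov property give
\begin{multline*}
\int_{1/2}^1\EE^z\big[e^{-r\eta_{\varrho,a}}F(Z_{\eta_{\varrho,a}});\ \eta_{\varrho,a}<\zeta\big]\,da\\
\leq C\,\EE^z\!\int_0^\zeta e^{-rs}\frac{Y_s}{\ell(Z_s)^2}F(Z_s)\one_{\{||Z_s|-\varrho|\leq2\ell(Z_s)\}}\,ds .
\end{multline*}
Average over $\varrho\in[R+1,2R-1]$. The integral of the indicator is at most $4\ell(Z_s)\one_{\{R\leq|Z_s|\leq2R\}}$, and $y/\ell\leq4(1+y)$. For large $R$, the average is thus bounded by a constant times the quantity in \eqref{eq:test}. Take $R_n\to\infty$ realizing the lower limit, and for each $n$ choose a pair $(\varrho,a)$ at which the integrand does not exceed its average.
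\end{proof}

\subsection{Necessity of admissibility}
Call $B\subset E$ a \emph{polygon} if it is the interior, relative to $E$, of the intersection of $E$ with a finite union of compact axis-parallel rectangles with rational vertices. For a Borel function $v$ on $E$ which is bounded on bounded sets, put
\[
H_Bv(z):=\EE^z\big[e^{-r\tau_B}v(Z_{\tau_B});\ \tau_B<\zeta\big].
\]
Thus $H_Bv=v$ off $B$. A polygon has an exterior cone at each boundary point in $\HH$. By Lemma \ref{lem:conv}, $H_Bv$ is continuous on $\HH$ whenever $v$ is. Subharmonicity below refers to $A$; see (A2).

\begin{lem}[A subharmonic minorant]\label{lem:minorant}
Let $W$ be an inadmissible weight. There are functions $v$ and $\overline W$ on $E$ with $0\leq v<\overline W\leq4W$, such that $\overline W$ is continuous, and $v$ is subharmonic on $\HH$ and not almost everywhere zero. In type \textup{(D)}, $\overline W$ tends to $0$ at each point of $\partial\HH$. In type \textup{(R)}, $v$ is continuous and satisfies $Av=0$ on a neighborhood of $\partial\HH$ in $E$.
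\end{lem}

\begin{proof}
List the polygons as $B_1,B_2,\dots$, each one infinitely often, and set
\[
v_0:=W,\qquad v_n:=\min\{v_{n-1},H_{B_n}v_{n-1}\},\qquad v:=\lim_nv_n .
\]
By induction, $v_n(z)=\EE^z[e^{-r\eta_n}W(Z_{\eta_n});\eta_n<\zeta]$ for a confined time $\eta_n$. Indeed, according to which term of the minimum is smaller at the starting point, we apply the rule $\eta_{n-1}$ either at once or after leaving $B_n$. Hence $W_*\leq v\leq W$ on $\HH$.

Each $v_n$ is continuous on $\HH$, so $v$ is upper semicontinuous there. Passing to the limit along the indices with $B_n=B$ gives $v\leq H_Bv$ on $E$, for every polygon $B$. So $v$ is subharmonic on $\HH$. It is positive somewhere in $\HH$, and hence is not almost everywhere zero.

In type (N), take $\overline W:=4W$. In type (D), let $I_j:=(j-1,j+1)\times(0,1)$ and take
\[
\overline W:=\min_{j\in\mathbb Z}H_{I_j}W+\min\{y,1\}.
\]
This function is continuous on $\HH$ and at most $2W$. It exceeds $v$, because $v\leq H_{I_j}v\leq H_{I_j}W$. It tends to zero at $\partial\HH$ by Lemma \ref{lem:conv}.

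In type (R), take $\overline W:=4W$ and modify $v$ near $\partial\HH$ as follows. Choose a smooth function $a$ with $W(x,0)<a(x)<3W(x,0)$, and put
\[
\Psi(x,y):=a(x)-\frac b{\kappa\vartheta}\,a'(x)\,y .
\]
Then $A\Psi=ra>0$ on $\partial\HH$. So there are rational $\eps_j>0$ such that $A\Psi>0$ and $W<\Psi<3W$ on $\bigcup_{j\in\mathbb Z}[j,j+1]\times[0,\eps_j]$. Let $N$ be the relative interior of this union, and $N_n:=N\cap\{|x|<n\}$.

For $k\geq n$ we have $H_{N_n}v\leq H_{N_n}H_{N_k}v=H_{N_k}v$. On $N$ we also have $H_{N_n}v\leq H_{N_n}\Psi\leq\Psi$. The increasing limit $\tilde v:=\lim_nH_{N_n}v$ therefore satisfies
\[
v\leq\tilde v\leq3W,\qquad\tilde v=v\ \text{ off }N,\qquad\tilde v=H_{N_n}\tilde v\ \text{ for all }n .
\]
By Lemma \ref{lem:conv}, $\tilde v$ is continuous with $A\tilde v=0$ on $N$, and is upper semicontinuous at the points of $\partial N$. Off $N$ we have $\tilde v=v\leq H_Bv\leq H_B\tilde v$ for every polygon $B$. So $\tilde v$ is subharmonic on $\HH$, and we replace $v$ by $\tilde v$.
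\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $W\geq1$ and $\tau\leq\zeta$, condition (a) gives \eqref{eq:trans} whenever $|u|\leq CW$. So (a) implies (b), by Lemma \ref{lem:limit}. Clearly (b) implies (c).

Suppose that (a) fails, and take $v,\overline W$ from Lemma \ref{lem:minorant}. We shall move the Riesz measure of $v$ onto a discrete set. The resulting function equals $-\infty$ on that set, so it solves the homogeneous equation wherever it is positive.

\smallskip
\emph{Step 1 (Decomposition of the Riesz measure).}
Let $m:=-Av$, a non-negative Radon measure on $\HH$. Its support is closed in $E$, because in type (R) it avoids a neighborhood of $\partial\HH$. Cover the support by discs $B_j\Subset\HH$ forming a locally finite family in $E$. By a partition of unity, $m=\sum_jm_j$, where $m_j\geq0$ has compact support $K_j\subset B_j$. Let $G_j$ be the Green kernel of $A$ in $B_j$, and let $\chi_j\in C_c^\infty(B_j)$ equal $1$ near $K_j$.

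For a finitely supported measure $m_j'\geq0$ on $K_j$, put $e_j:=\chi_j\,G_j(m_j-m_j')$. Then
\[
Ae_j=m_j-m_j'+f_j,
\]
where $f_j$ is smooth and supported in $\supp D\chi_j$. Finitely supported measures approximate $m_j$ weakly. As $m_j'\to m_j$, we have $e_j\to0$ in $L^1$, and $e_j\to0$ with all derivatives locally uniformly off $K_j$. In particular $f_j\to0$ uniformly.

\smallskip
\emph{Step 2 (Choice of the atoms).}
Fix $\eps\in(0,1)$. Put $u_0:=v$ and $u_j:=u_{j-1}+e_j$. On $\HH$, each $-Au_j$ is a non-negative measure plus a smooth function, and we always take the regular representative described in (A2). We claim that the $m_j'$ can be chosen successively so that
\begin{equation}\label{eq:choice}
\|e_j\|_{L^1}\leq2^{-j}\eps,\qquad|f_j|\leq2^{-j}r\eps,\qquad u_j<\overline W .
\end{equation}

Only the last condition needs proof. Assume $u_{j-1}<\overline W$. Suppose that the condition fails for a sequence of choices $m^{(n)}\to m_j$, at points $z_n\in\supp\chi_j$. We may assume $z_n\to z$. Denote the corresponding functions by $u_j^{(n)}$. Since $\overline W$ is continuous, we reach a contradiction once we show that
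\begin{equation}\label{eq:hartogs}
\limsup_nu_j^{(n)}(z_n)\leq u_{j-1}(z).
\end{equation}

If $z\notin K_j$, this follows from Step 1 and the upper semicontinuity of $u_{j-1}$. If $z\in K_j$, let $h$ be the regular representative of $u_{j-1}+G_jm_j$ on $B_j$. It exists because the measure in $-Au_{j-1}$ still contains $m_j$. By uniqueness of regular representatives,
\[
u_{j-1}=h-G_jm_j\quad\text{and}\quad u_j^{(n)}=h-G_jm^{(n)}
\]
at every point near $z$. The function $h$ is upper semicontinuous. The kernel $G_j$ is the increasing limit of the continuous kernels $\min\{G_j,k\}$, so $\liminf_nG_jm^{(n)}(z_n)\geq G_jm_j(z)$. This proves \eqref{eq:hartogs} and the claim.

\smallskip
\emph{Step 3 (The domain and the solution).}
The sequence $u_j$ is locally eventually constant on $E$; call its limit $u_\infty$. The function $f_\infty:=\sum_jf_j$ is continuous on $E$, and $|f_\infty|\leq r\eps$. Put
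\[
e_\infty(z):=\EE^z\int_0^\zeta e^{-rs}f_\infty(Z_s)\,ds,\qquad u:=u_\infty-e_\infty .
\]
Then $|e_\infty|\leq\eps$. By Lemma \ref{lem:conv}, $Ae_\infty=f_\infty$ on $E$, and in type (D) the function $e_\infty$ tends to $0$ at $\partial\HH$. Hence $Au=-\sum_jm_j'$ on $\HH$, and the atoms of this measure form a closed discrete subset of $E$. In type (R), $u_\infty=v$ near $\partial\HH$, so $u$ is continuous there and has zero flux.

It follows that $u:E\to[-\infty,\infty)$ is continuous, equals $-\infty$ at the atoms, and satisfies $Au=0$ elsewhere. By \eqref{eq:choice}, $u\leq\overline W+|e_\infty|\leq5W$. In type (D), the same inequality shows that $u^+\to0$ at $\partial\HH$.

Fix a disc $B\Subset\HH$ with $\int_Bv>0$. Since $\int_Bu\geq\int_Bv-\eps(1+|B|)$, the set $\{u>0\}$ is non-empty if $\eps$ was chosen small. Let $U$ be one of its components. Then $u$ is a positive solution to \eqref{eq:BVP} on $U$, with $f=0$, $g=0$ and $u\leq5W$. So (c) fails.
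\end{proof}

\subsection{The exact range of exponents}
The function $e^{px}\phi(y)$ is annihilated by $A$ exactly when
\begin{equation}\label{eq:phi}
\frac{\sigma^2}2(y\phi''+\beta\phi')-(\kappa-\rho\sigma p)y\phi'+\left(\frac{p(p-1)}2y+bp-r\right)\phi=0 .
\end{equation}
Write $D:=\sqrt{\Delta(p)}$, taken in $i(0,\infty)$ if $\Delta(p)<0$, and $\gamma:=\beta+2\alpha$. The substitution $\phi=y^\alpha e^{w_-y}k$ turns \eqref{eq:phi} into
\begin{equation}\label{eq:k}
\frac{\sigma^2}2(yk''+\gamma k')-Dyk'-\lambda k=0 .
\end{equation}
We thus obtain the solution
\begin{equation}\label{eq:series}
\phi_p(y):=y^\alpha e^{w_-y}k_p(y),\qquad k_p(y):=\sum_{n\geq0}\frac{\prod_{j=0}^{n-1}(\lambda+jD)}{n!\,(\gamma)_n}\left(\frac{2y}{\sigma^2}\right)^n .
\end{equation}
The function $y^{-\alpha}\phi_p$ is jointly continuous in $(p,y)$. It is real, being the unique power series solution with value $1$ at zero of a real equation. Put $h_p:=e^{px}\phi_p(y)$. This function is smooth on $\bar\HH$ in types (N) and (R), and vanishes on $\partial\HH$ in type (D). So it solves \eqref{eq:BVP} on $E$ with zero data.

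\begin{prop}[Weights with separated variables]\label{prop:sep}
Let $W=\sum_{i=0}^ne^{p_ix}\omega_i(y)$ be a weight, where the $\omega_i$ are positive and continuous on $[0,\infty)$.
\begin{enumerate}
\item If every $\phi_{p_i}$ is positive on $(0,\infty)$ and $\liminf_{y\to\infty}\sum_i\omega_i/\phi_{p_i}=0$, then $W$ is admissible.
\item If $W$ is admissible, then for each $i$ the function $\phi_{p_i}$ is positive on $(0,\infty)$ and $\liminf_{y\to\infty}\omega_i/\phi_{p_i}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $z=(x,y)\in\HH$, $L>y$ and $R>|x|$. Let $\eta$ be the minimum of $\zeta$ and the first time that $Y=L$ or $|X|=R$. Let $p$ be one of the $p_i$. Since $h_p\geq0$, It\^o's formula gives
\[
\EE^z\big[e^{-r\eta+pX_\eta};\ Y_\eta=L\big]\leq h_p(z)/\phi_p(L).
\]
For small $\delta>0$ and $p'=p\pm\delta$, equation \eqref{eq:phi} with parameter $p'$ has a solution which is continuous and positive on $[0,L]$. If $\alpha=0$, take $\phi_{p'}$. If $\alpha>0$, add to $\phi_{p'}$ a small positive multiple of the power series solution with value $1$ at zero. It\^o's formula then bounds $\EE^z[e^{-r\eta+p'X_\eta}]$ independently of $R$. Consequently
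\[
\EE^z\big[e^{-r\eta+pX_\eta};\ |X_\eta|=R\big]\leq C(z,L)e^{-\delta R}.
\]
Letting $R\to\infty$, we find $W_*(z)\leq\sum_ih_{p_i}(z)\,\omega_i(L)/\phi_{p_i}(L)$. Now let $L\to\infty$ along a suitable sequence.

(2) If $\phi_{p_i}$ has a first positive zero $y_0$, then $h_{p_i}$ violates Theorem \ref{thm:main}(c) on $E\cap\{y<y_0\}$. If $\phi_{p_i}>0$ and $\liminf\omega_i/\phi_{p_i}>0$, then $h_{p_i}\leq CW$ violates it on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
We first decide when $\phi_p$ is positive. If $\Delta<0$, the Liouville normal form of \eqref{eq:phi} has a zeroth-order coefficient tending to $-\Delta/\sigma^4>0$ at infinity. So $\phi_p$ has positive zeros, by Sturm's comparison theorem.

Let $\Delta\geq0$ and $\lambda<0$. If $D=0$, then $k_p$ is a multiple of $y^{(1-\gamma)/2}J_{\gamma-1}(c\sqrt y)$ for some $c>0$, which has positive zeros. If $D>0$, write \eqref{eq:k} as
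\[
\big(y^\gamma e^{-2Dy/\sigma^2}k'\big)'=\frac{2\lambda}{\sigma^2}y^{\gamma-1}e^{-2Dy/\sigma^2}k .
\]
Positivity of $k_p$ would give $k_p'\leq-cy^{-\gamma}e^{2Dy/\sigma^2}$ for $y\geq1$, and then $k_p\to-\infty$, which is absurd. If $\Delta\geq0$ and $\lambda\geq0$, then $k_p\geq1$ by \eqref{eq:series}. Thus $\phi_p>0$ on $(0,\infty)$ if and only if $\Delta(p)\geq0$ and $\lambda(p)\geq0$.

Next we find the growth of $\phi_p$ in that range.
\begin{itemize}
\item If $\lambda=0$, then $\phi_p=y^\alpha e^{w_-y}$.
\item If $\lambda>0$ and $D>0$, then $k_p(y)={}_1F_1(\lambda/D;\gamma;2Dy/\sigma^2)$. For $a>0$ we have ${}_1F_1(a;\gamma;\xi)\sim\Gamma(\gamma)\Gamma(a)^{-1}e^\xi\xi^{a-\gamma}$ as $\xi\to\infty$ \cite[13.1.4]{AS}. Hence, for some $c>0$,
\[
\phi_p(y)\sim c\,e^{w_+y}\,y^{(r-bp-\kappa\vartheta w_+)/D}.
\]
\item If $\lambda>0$ and $D=0$, then $w_-=w_+$ and $r-bp-\kappa\vartheta w_+=\lambda>0$. The function $k_p$ grows faster than every power and is at most $e^{C\sqrt y}$.
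\end{itemize}
In each case $e^{wy}/\phi_p(y)$ has a limit in $[0,\infty]$, and the limit is zero exactly under (i) or (ii). The pair $(0,0)$ satisfies (i), since $\lambda(0)=r+\alpha\kappa$ and $w_+(0)=\mu$. Proposition \ref{prop:sep} and its proof now give the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FP}]
For the pair $(0,M_1)$, use $\lambda(0)>0$, $w_+(0)=\mu$ and $\kappa\vartheta\mu=\kappa\beta$. For the pair $(p,0)$ with $p=M_2$, note that $w_+w_-=p(p-1)/\sigma^2$. If $0\leq p<1$, then $w_-\leq0<w_+$ and $\lambda\geq r(1-p)+qp>0$, so (i) holds. On the interval where $p>1$ and $\Delta\geq0$, both roots have the sign of $\kappa-\rho\sigma p$, which does not vanish there.

Suppose $\kappa>\rho\sigma$. Then that sign is positive, $w_-(1)=0<w_+(1)$, and $\lambda(1)=q+\alpha(\kappa-\rho\sigma)$. If $q+\alpha>0$, we get $p^*>1$, and (i) or (ii) holds exactly for $p\leq p^*$. If $q=\alpha=0$, then $p^*=1$ by concavity, and $(1,0)$ satisfies neither condition.

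Suppose $\kappa\leq\rho\sigma$. Then the sign is negative, so $p>1$ is excluded. At $p=1$ we have $w_+=0$ and $\lambda=q+(\beta+\alpha)(\rho\sigma-\kappa)$. So (i) holds exactly when $q>0$, and (ii) holds exactly when $q=0$, $\kappa=\rho\sigma$ and $\alpha>0$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Include $(p_0,w_0):=(0,0)$ among the pairs. Replace the killing rate $r$ by $r-\eps$, keeping $b$ fixed. This lowers $\lambda$ by $\eps$, so (i) persists for small $\eps\in(0,r)$. Let $\phi_p^\eps$ and $k_p^\eps$ be the corresponding functions \eqref{eq:series}, where $p=p_i$. The ratio of the $n$th coefficients of $k_p^\eps$ and $k_p$ is
\[
\prod_{j<n}\left(1-\frac\eps{\lambda+jD}\right),
\]
which tends to $0$. Both series have positive coefficients, so $\phi_p^\eps/\phi_p\to0$ as $y\to\infty$.

If $\alpha=0$, let $\omega_i:=\phi_p^\eps$. If $\alpha>0$, let
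\[
\omega_i(y):=\phi_p^\eps(y)\left(1+\int_y^\infty s^{-\gamma}e^{2Ds/\sigma^2}k_p^\eps(s)^{-2}\,ds\right).
\]
The integral converges by the growth estimates in the proof of Theorem \ref{thm:exp}. By reduction of order, $\omega_i$ solves the same equation as $\phi_p^\eps$. Also $\omega_i(0+)=1/\alpha$, since $\gamma=1+\alpha$.

In both cases $\omega_i$ is positive and continuous on $[0,\infty)$, with $e^{w_iy}\leq C\omega_i$ and $\omega_i/\phi_{p_i}\to0$. By Proposition \ref{prop:sep}, a suitable multiple $\widetilde W$ of $\sum_ie^{p_ix}\omega_i(y)$ is an admissible weight with $\widetilde W\geq W$.

The process $e^{-(r-\eps)s}\widetilde W(Z_s)$, stopped at $\zeta$, is a positive local martingale. Hence, for all $s$ and all stopping times $\theta\leq\zeta$,
\[
\EE^z\big[e^{-rs}W(Z_s);\ s<\zeta\big]\leq e^{-\eps s}\widetilde W(z),\qquad\EE^z\big[e^{-r\theta}W(Z_\theta);\ \theta<\infty\big]\leq\widetilde W(z).
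\]
So the expectation in \eqref{eq:int} is at most $C'\widetilde W(z)$. Lemma \ref{lem:conv} gives the equation and the boundary values. Uniqueness follows from Theorem \ref{thm:main}.
\end{proof}

\section{Elliptic obstacle problem}\label{sec:OP}

\begin{proof}[Proof of Theorem \ref{thm:OP}]
If $W$ is not admissible, take the domain and the positive solution constructed in the proof of Theorem \ref{thm:main}. Both this function and $0$ solve \eqref{eq:OP} with $f=0$, $g=0$ and $\psi=-1$.

Now let $W$ be admissible. Fix $z\in\sO$ and a minimizing sequence $\eta_n$ in \eqref{eq:adm}.

\smallskip
\emph{Step 1 (Uniqueness).}
Let $u$ and $\tilde u$ be solutions bounded by $CW$, with associated processes $M$ and $\widetilde M$. Let $\theta^*$ be the time associated with $u$. At a finite time $\theta^*$, either $u=\psi\leq\tilde u$ or $u=g=\tilde u$. By Lemma \ref{lem:stop},
\[
u(z)-\tilde u(z)\leq\EE^z\big[(M-\widetilde M)(\theta^*\wedge\eta_n)\big]\leq2C\,\EE^z\big[e^{-r\eta_n}W(Z_{\eta_n});\ \eta_n<\tau\big]\to0 .
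\]
By symmetry and continuity, $u=\tilde u$.

\smallskip
\emph{Step 2 (Proof that $u(z)$ is at least the supremum).}
Assume \eqref{eq:int}, and pass to the subsequence of Lemma \ref{lem:limit}. Let $P(\theta)$ be integrable; then so is its last term in \eqref{eq:P}. Off the event $\{\eta_n<\theta\wedge\tau\}$ we have $M(\theta\wedge\eta_n)\geq P(\theta)$, because $u\geq\psi$. On that event, $|M(\theta\wedge\eta_n)-P(\theta)|$ is at most the bound displayed in the proof of Lemma \ref{lem:limit}, plus
\[
e^{-r\theta}|\psi(Z_\theta)|\one_{\{\eta_n<\theta<\tau\}} .
\]
Both tend to zero in $L^1$. Since $u(z)\geq\EE^z[M(\theta\wedge\eta_n)]$, we obtain $u(z)\geq\EE^z[P(\theta)]$.

\smallskip
\emph{Step 3 (Proof that $u(z)$ is at most the supremum).}
Let $\theta_n:=\theta^*$ on $\{\theta^*\leq\eta_n\}$, and $\theta_n:=\infty$ otherwise. This is a stopping time, and
\[
P(\theta_n)-M(\theta^*\wedge\eta_n)=\big(P(\infty)-M(\eta_n)\big)\one_{\{\eta_n<\theta^*\}} .
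\]
The right-hand side tends to zero in $L^1$ by Lemma \ref{lem:limit}. By Lemma \ref{lem:stop}, $M(\theta^*\wedge\eta_n)$ is bounded and has mean $u(z)$. So $P(\theta_n)$ is integrable and $\EE^z[P(\theta_n)]\to u(z)$.
\end{proof}

\section{Parabolic terminal/boundary value and obstacle problems}\label{sec:par}

\begin{proof}[Proof of Theorem \ref{thm:par}\,(1)]
Fix $(t,z)\in(0,T)\times\sO$. It suffices to find confined times $\eta_n\leq T$ with
\begin{equation}\label{eq:partrans}
\EE^{t,z}\big[e^{\Phi(|Z_{\eta_n}|)};\ \eta_n<T\big]\to0 .
\end{equation}
Indeed, the discount factor is bounded above and below on $[t,T]$. So \eqref{eq:partrans} gives \eqref{eq:trans} with $\tau\wedge T$ in place of $\tau$. The arguments of Lemma \ref{lem:limit} and of \S\ref{sec:OP} then apply with this substitution.

Let $R_k:=2^k$ for $k\geq0$. There is a constant $C_0$ such that, on $\{|z|\leq2R_k\}$, the length of the drift and the rate of quadratic variation of each coordinate are at most $C_0R_k$. Put
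\[
\delta_k:=\frac{R_k}{32C_0\,(R_k+\Phi(2R_k))} .
\]
Since $\Phi$ is monotone and the integral diverges, $\sum_kR_k/\Phi(2R_k)=\infty$, and so $\sum_k\delta_k=\infty$.

For $n$ with $R_n>|z|$, set $t_n:=t$ and $t_{k+1}:=t_k+\delta_k$ for $k\geq n$. Define
\[
\eta_n:=T\wedge\inf\big\{s:\ s\in[t_k,t_{k+1})\text{ and }|Z_s|\geq2R_k\text{ for some }k\geq n\big\}.
\]
This time is confined, because only finitely many $t_k$ lie below $T$.

Suppose that $\eta_n<T$ and $\eta_n\in[t_k,t_{k+1})$. Then $|Z_{t_k}|\leq R_k$ and $|Z_{\eta_n}|=2R_k$. The drift accounts for at most $R_k/2$ of this displacement, so the martingale part of some coordinate moves by at least $R_k/4$. By the exponential inequality for continuous martingales, the probability of this event is at most
\[
4\exp\left(-\frac{R_k}{32C_0\delta_k}\right)=4e^{-R_k-\Phi(2R_k)} .
\]
The expectation in \eqref{eq:partrans} is therefore at most $4\sum_{k\geq n}e^{-R_k}$, which tends to zero.
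\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:par}\,(2)]
Let $\Theta\neq0$ be smooth with compact support in $(-e^{\kappa T}/\mu,-1/\mu)$. With $\gamma=\beta+2\alpha$ as before, set
\[
u(t,x,y):=e^{rt}v\big(-e^{\kappa t}/\mu,\ e^{\kappa t}y\big),\qquad v(s,\xi):=\xi^\alpha\sum_{n\geq0}\frac{\Theta^{(n)}(s)\,\xi^n}{n!\,(\gamma)_n}.
\]
Suppose that the series converges absolutely for every $\xi$, uniformly in $s$. Then it may be differentiated termwise, and $v_s=\xi v_{\xi\xi}+\beta v_\xi$. This is equivalent to $-u_t+Au=0$. The function $u$ is non-zero and vanishes for $t$ near $T$. It is smooth up to $\partial\HH$ if $\alpha=0$, and vanishes there if $\alpha>0$. It remains to choose $\Theta$ so that the series converges and obeys the required bound.

The numbers $\eps_i:=2^i/\Phi(2^i)$, $i\geq0$, are summable. So are $\tilde\eps_k:=\sum_i2^{-|i-k|/2}\eps_i$. With a constant $c>0$ to be fixed, put $N_k:=c2^k/\tilde\eps_k$. Then
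\[
N_k\leq c\,\Phi(2^k),\qquad N_{k+1}\geq\sqrt2\,N_k,\qquad\sum_k2^k/N_k<\infty .
\]
For $j\geq1$, let $k(j)$ be the least $k\geq0$ with $N_k\geq j$, and put
\[
a_j:=\frac{4e^{\kappa T}}{\min\{\gamma,1\}}\cdot\frac{2^{k(j)}}{j^2}.
\]
Since $\sum_{j>N}j^{-2}\leq2/N$, we have $\sum_ja_j<\infty$.

Following \cite[\S1.3]{Hor}, let $\Theta$ be the infinite convolution of the uniform densities on the intervals $[0,a_j]$, $j\geq0$, where $a_0>0$ is arbitrary. It is smooth and non-zero, and is supported in $[0,\sum_ja_j]$. Differentiating the factors $1,\dots,n$ once each gives $|\Theta^{(n)}|\leq C\prod_{j=1}^n(2/a_j)$. Shrinking finitely many of the intervals changes only the constant $C$. So after a translation we may assume that $\Theta$ has the required support.

We have $(\gamma)_n\geq\min\{\gamma,1\}^nn!$. Hence, for $0\leq\xi\leq e^{\kappa T}y$, the $n$th term of the series is at most
\[
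C\,2^{-n}\prod_{j=1}^n\big(y2^{-k(j)}\big)
\]
in absolute value. The product is at most $1$ if $y<1$. If $2^k\leq y<2^{k+1}$, its logarithm is at most
\[
\sum_{i\leq k}(k+1-i)N_i\leq C_1N_k\leq C_1c\,\Phi(y),
\]
with $C_1$ an absolute constant. Take $c:=1/(2C_1)$. Then the series converges as required, and $|u|\leq Cy^\alpha e^{\Phi(y)/2}$. Finally, $\Phi(y)/y\to\infty$ because $\eps_i\to0$. Therefore $|u|\leq Ce^{\Phi(y)}\leq Ce^{\Phi(|z|)}$.
\end{proof}

\appendix

\section{Classical facts on non-degenerate operators}\label{sec:app}

Inside $\HH$, the operator $A$ is locally uniformly elliptic with smooth coefficients. For $r>0$ we use the following results.

\smallskip
\textbf{(A1)} \emph{Dirichlet problem} (\cite[Corollary 9.18]{GT}, \cite[Chapter 2]{Pinsky}). On a disc $B\Subset\HH$, the Dirichlet problem with source in $C(\bar B)$ and continuous boundary data has a solution in $W^{2,2}_{\mathrm{loc}}(B)\cap C(\bar B)$. If an open set $V$ has an exterior cone at $z_1\in\partial V\cap\HH$, then $\tau_V\to0$ in $\QQ^z$-probability as $z\to z_1$.

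\smallskip
\textbf{(A2)} \emph{Subharmonic functions} (\cite[Chapter VII]{Herve}, \cite{Littman}). An upper semicontinuous function $v<\infty$, not identically $-\infty$ on any component, is subharmonic if and only if each point $z$ has arbitrarily small rectangular neighborhoods $B$ with $v(z)\leq H_Bv(z)$. Such a function is locally integrable, and $-Av$ is a non-negative measure.

Conversely, suppose that $v\in L^1_{\mathrm{loc}}$ and that $-Av$ is a non-negative measure plus a smooth function. Then $v$ agrees almost everywhere with exactly one function which is locally the sum of a subharmonic function and a smooth one. We call it the \emph{regular representative}.

The Green kernel $G$ of a disc $B\Subset\HH$ is positive, is smooth off the diagonal, and tends to $+\infty$ logarithmically at the diagonal. For a compactly supported measure $m\geq0$, we have $AGm=m$, and $-Gm$ is subharmonic.

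\smallskip
\textbf{(A3)} \emph{Kernel bounds} (\cite{HS}). Consider a uniformly elliptic operator $-a^{ij}\partial_{ij}-b^i\partial_i+c$ with H\"older coefficients and $c\geq0$, on a disc of radius between $\frac12$ and $2$. Its Green kernel, and hence its Poisson kernel, is comparable with that of the Laplacian. The constants depend only on the ellipticity constant and the H\"older norms of the coefficients.

\end{document}
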